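\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Real}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Jj}{\mathcal J}
\newcommand{\bms}{\textsf{BMS}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Room}{\mathit{Room}}
\newcommand{\Gate}{\mathit{Gate}}
\newcommand{\Exit}{\mathit{Exit}}
\newcommand{\Roof}{\mathit{Roof}}

\title{Robust Reachability in Bounded-Rate Multi-Mode Systems:\\
Boundaries, Optimal Running Times, and Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bounded-rate multi-mode system a scheduler chooses modes and durations,
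and an adversary chooses rates from a polytope attached to each mode. Robust
reachability asks whether the scheduler can safely get arbitrarily close to a
target. Bhave et al.\ characterized this property, and proved it co-NP complete,
for two interior points of a convex safety polytope. We extend both results to
every starting state and every convex polytope of targets. We decide the problem
in time $N^{O(n)}$ for inputs of size $N$ with $n$ variables, and show that the
exponent is optimal up to a constant factor under the exponential time
hypothesis. For interior points the problem is fixed parameter tractable in the
number of modes, but not in the number of variables unless FPT${}={}$W[1].
Finally, we show that convexity cannot be dropped. In a cube with one corner
removed, robust reachability is $\Pi^0_2$-complete, even if only one mode is
uncertain and that mode has only two extreme rates.
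\end{abstract}

\section{Introduction}

Reachability is undecidable for most classes of hybrid automata~\cite{HKPV98}.
This has drawn attention to models without guards or resets, whose only discrete
feature is a free choice among motion primitives. In a \emph{bounded-rate
multi-mode system} (\bms)~\cite{AFMT13} each primitive, or mode, is a polytope
of velocities. A scheduler names a mode and a duration, and the environment
picks the velocity. The basic planning question is \emph{robust reachability}:
can the scheduler get arbitrarily close to a target without leaving a given
safety set?

Bhave, Jha, Krishna, Schewe and Trivedi~\cite{BJKST15} answered this question
when the safety set is a convex polytope and the start and the target are
interior points. They proved that the scheduler wins exactly when it wins in
each constant-rate system obtained by fixing one extreme rate per mode. They also
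proved that the problem is co-NP complete, and polynomial for every fixed number
$n$ of variables. Their algorithm lists the vertices of all rate polytopes and
inspects all sets of fewer than $n$ of them. This takes time $N^{O(n^2)}$ on
inputs of size $N$ whose polytopes are given by inequalities.

We determine which of their hypotheses are needed and what the right running
time is. First, the restriction to interior points is not needed. The
characterization by extreme rates and membership in co-NP hold for every
starting state, and for every convex polytope of targets. Deadlines become a
special case.

Second, we decide this more general problem in time $N^{O(n)}$. For interior
points and a set $M$ of modes we also obtain $2^{O(|M|)}\poly(N)$. Both exponents
are optimal up to constant factors under the exponential time hypothesis.
In~\cite{BJKST15} the problem is called fixed parameter tractable in $n$, and
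what is proved is polynomial time for each fixed $n$. We show that the statement
fails in the usual sense of the term, unless FPT${}={}$W[1].

Third, convexity is needed. Robust reachability is undecidable for one box-shaped
obstacle in a cube and one uncertain mode, whose rates form a line segment. We
determine its exact degree: it is $\Pi^0_2$-complete. The problem becomes
decidable if either the obstacle or the uncertainty is removed.

\begin{example}
Consider the square $[0,1]^2$ and two modes with rates $(2,-1)$ and $(-1,2)$.
The direction from $(0,0)$ to $(\frac12,\frac12)$ is a positive combination of
these rates, yet no move from $(0,0)$ is safe. The target becomes robustly
reachable if we add a mode whose rates form the segment from $(1,0)$ to $(0,1)$.

Now consider the square $(-50,50)^2$ with the obstacle $[-2,2]\times[1,2]$. Take
the modes $(1,1)$ and $(-1,1)$, and a third whose rates form the segment from
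$(-10,-1)$ to $(10,-1)$. The directions $(x,y)$ that can be followed with
arbitrary precision are those with $|x|\le y$. Every path from $(0,0)$ to
$(0,30)$ with such directions hits the obstacle. Still, the scheduler wins. It
plays the third mode for two time units, moves diagonally away from the $y$-axis
for five, and then steers to the target. So among obstacles it is not enough to
plan a path and then follow it.
\end{example}

Constant-rate systems were studied by Alur, Trivedi and Wojtczak~\cite{ATW12}.
The work closest to our third result is that of Krishna et al.~\cite{KKSTT17}.
They proved that reachability for constant-rate systems is undecidable among
arbitrary polyhedral obstacles, but decidable when the obstacles are closed, so
that the safety set is open. Our safety set is open, so it lies on their
decidable side. Blondin, Offtermatt and Sansfa\c{c}on-Buchanan~\cite{BOS23}
classified fragments of temporal logic over constant-rate systems, and Somenzi,
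Touri and Trivedi~\cite{STT18} considered random rates.

Several of our tools come from earlier work. Alur et al.~\cite{AFMT13} analysed
boundary states face by face for the schedulability problem, and we follow them
in this. Within a face our scheduler uses Blackwell's approachability
rule~\cite{Bla56}. Our algorithm detects holes in a union of convex sets through
the homology of the nerve, the method by which Aronov et al.~\cite{ACDG17} count
such holes, and it reduces the dimension with the rank-preserving matrices of
Gabizon and Raz~\cite{GR08}. Our lower bound adapts Chan's encoding of cliques
by boxes~\cite{Cha10}.

Section~\ref{sec:problem} defines the problem and states the three theorems.
Section~\ref{sec:convex} proves the first two, and Section~\ref{sec:apps} applies
them to deadlines. Section~\ref{sec:obstacles} treats obstacles.

\section{Robust Reachability Problem}\label{sec:problem}

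\subsection{Preliminaries}

We write $x\cdot y$ for the dot product, $\norm{x}$ for the Euclidean norm and
$x(i)$ for a coordinate of $x$. Inequalities between vectors are read
coordinatewise. A \emph{polytope} is a nonempty bounded set defined by finitely
many weak linear inequalities. All input data are rational, and $N$ denotes their
bit size.

We use three facts from linear programming~\cite{Sch86}. The vertices of a
polytope have size polynomial in its description. A solvable system of weak and
strict linear inequalities has a solution of polynomial size. Solvability of such
a system is decidable in polynomial time.

The exponential time hypothesis (ETH) says that 3-SAT with $p$ variables needs
time $2^{\Omega(p)}$. It implies that 3-SAT with $p$ variables and $c$ clauses has
no $2^{o(p+c)}$ algorithm~\cite{IPZ01}. It also implies that, for computable $f$,
no $f(p)\,q^{o(p)}$ algorithm finds cliques of size $p$ in graphs with $q$
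vertices~\cite{CHKX06}. The clique problem is W[1]-hard for the parameter $p$.

A set is in $\Pi^0_2$ if it is defined by a decidable predicate preceded by
$\forall\exists$ over the natural numbers. The set of indices of Turing machines
that halt on all inputs is $\Pi^0_2$-complete~\cite{Rog67}.

\subsection{Multi-Mode Systems}

\begin{definition}[Bounded-rate systems]
A \bms{} is a triple $\Hh=(M,n,R)$, where $M$ is a finite nonempty set of modes
and each $R(m)\subseteq\Real^n$ is a polytope of rates, given by inequalities. A
mode is \emph{precise} if it has only one rate, and \emph{uncertain} otherwise.
An \emph{extreme instance} of $\Hh$ replaces each $R(m)$ by one of its vertices.
\end{definition}

In state $x$ the scheduler announces a move $(m,t)$ with $m\in M$ and $t>0$. The
environment answers with a rate $r\in R(m)$, and the state travels in a straight
line to $x+tr$. Both players know the history. A run is \emph{safe} for a set $S$
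if all of its line segments lie in $S$.

\begin{definition}[Robust reachability]
Let $x_0\in S$ and $T\subseteq S$. The target $T$ is \emph{$\varepsilon$-reachable}
from $x_0$ if the scheduler can force a finite safe run from $x_0$ to a state at
distance less than $\varepsilon$ from $T$. It is \emph{robustly reachable} if it
is $\varepsilon$-reachable for every $\varepsilon>0$.
\end{definition}

In the \emph{convex case} the safety set is a polytope
$S=\{x : a_j\cdot x\le b_j \text{ for } 1\le j\le p\}$ with all $a_j\neq0$, and
$T\subseteq S$ is the convex hull of a given nonempty list of points. We put
$V=T-x_0$ and
\[
J(x)=\{j : a_j\cdot x=b_j\},\qquad
\Jj=\{J(x) : x\in S,\ J(x)\subseteq J(x_0)\}.
\]
The members of $\Jj$ correspond to the faces of $S$ that contain $x_0$. For
$J\in\Jj$ let
\begin{align*}
M_J&=\{m\in M : a_j\cdot r\le0 \text{ for all } j\in J \text{ and } r\in R(m)\},\\
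R_J(m)&=\{r\in R(m) : a_j\cdot r=0 \text{ for all } j\in J\}.
\end{align*}
So $M_J$ consists of the modes that the scheduler can risk on the face, and
$R_J(m)$ of the rates that do not leave it. For $m\in M_J$ the set $R_J(m)$ is
empty or a face of $R(m)$.

\begin{definition}[Barrier]
A \emph{barrier} is a pair $(J,w)\in\Jj\times\Real^n$ such that $w\cdot v>0$ for
all $v\in V$, and every $m\in M_J$ has a rate $r\in R_J(m)$ with $w\cdot r\le0$.
\end{definition}

Our first theorem contains Theorem~1 of~\cite{BJKST15}, which is the case where
$T$ is a single point and both it and $x_0$ are interior.

\begin{theorem}[Characterization]\label{thm:char}
In the convex case the following are equivalent for every $x_0\in S$.
\begin{enumerate}
\item $T$ is robustly reachable in $\Hh$.
\item $T$ is robustly reachable in every extreme instance of $\Hh$.
\item There is no barrier.
\end{enumerate}
\end{theorem}

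\begin{theorem}[Complexity]\label{thm:complexity}
In the convex case let $k$ be the number of modes plus the number of listed
target points.
\begin{enumerate}
\item Robust reachability is co-NP complete and decidable in time $N^{O(n)}$. If
$x_0$ is an interior point, it is decidable in time
$\min\{k^{O(n)},2^{O(k)}\}\cdot\poly(N)$.
\item It is co-W[1]-hard for the parameter $n$. Under ETH it has no
$f(n)\,N^{o(n)}$ algorithm with $f$ computable, and no $2^{o(k)}\poly(N)$ algorithm.
\end{enumerate}
All lower bounds hold already for an interior start and a single interior target.
\end{theorem}

\begin{theorem}[One obstacle]\label{thm:obstacle}
For open safety sets given by Boolean combinations of linear inequalities, robust
reachability of a point is in $\Pi^0_2$. Conversely, there are a fixed \bms{}
$(M,n,R)$ and a fixed target point in
\[
S=(0,1)^n\setminus[0,\tfrac12]^n
\]
such that the set of rational states from which the target is robustly reachable
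is $\Pi^0_2$-complete. This system has exactly one uncertain mode, and its rates
form a line segment.
\end{theorem}

\section{Decidability and Complexity}\label{sec:convex}

\subsection{Proof of Theorem~\ref{thm:char}}

A strategy that wins against every environment also wins against one that follows
an extreme instance. So (1) implies (2). Lemma~\ref{lem:barrier} shows that (2)
implies (3), and Lemma~\ref{lem:strategy} that (3) implies (1).

\begin{lemma}\label{lem:barrier}
If there is a barrier, then $T$ is not robustly reachable in some extreme instance.
\end{lemma}

\begin{proof}
Let $(J,w)$ be a barrier. For $m\in M_J$ choose a vertex $r_m$ of the face
$R_J(m)$ with $w\cdot r_m\le0$. For $m\notin M_J$ choose a vertex $r_m$ of $R(m)$
with $a_j\cdot r_m>0$ for some $j\in J$.

In this instance every state $x$ of a safe run satisfies $J\subseteq J(x)$ and
$w\cdot(x-x_0)\le0$. Indeed, this holds at $x_0$, the modes in $M_J$ preserve it,
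and every other mode leaves $S$ at once. As $\min_{v\in V}w\cdot v>0$, safe runs
stay at distance at least $\min_{v\in V}w\cdot v/\norm{w}$ from $T$.
\end{proof}

For the converse we first make the absence of barriers quantitative.

\begin{lemma}\label{lem:speed}
If there is no barrier, then there is $D>0$ with the following property. For all
$J\in\Jj$ and $w\in\Real^n$ there is $v\in V$ such that either
\begin{itemize}
\item[(a)] $w\cdot v\le0$, or
\item[(b)] some $m\in M_J$ satisfies $w\cdot v\le D\,(w\cdot r)$ for all $r\in R_J(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $R_J(m)$ is empty for some $m\in M_J$, then (b) holds vacuously. For any other
$J$, choose a vertex $r_m$ of $R_J(m)$ for each $m\in M_J$. The closed cone
generated by these vertices meets the compact convex set $V$, since otherwise a
strictly separating vector would give a barrier. So we can fix numbers $t_m\ge0$
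with $\sum_m t_mr_m\in V$. There are finitely many sets $J$ and choices of
vertices. Let $D>0$ bound all the resulting sums $\sum_m t_m$.

Given $w$, choose each $r_m$ to minimize $w\cdot r$ over $R_J(m)$, and let
$v=\sum_m t_mr_m$. If $w\cdot v>0$, then $w\cdot v\le D\max_m w\cdot r_m$, and a
maximizing mode satisfies (b).
\end{proof}

\begin{lemma}\label{lem:strategy}
If there is no barrier, then $T$ is robustly reachable.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Let $C>0$ bound $\norm{v}+D\norm{r}$ over all $v\in V$ and
all rates $r$. Choose $\eta\in(0,1)$ with $\eta C<\varepsilon/2$, and put
\[
Y=\{x_0+\theta v : v\in V,\ 0\le\theta\le1-\eta\}.
\]
Each point of $Y$ is a convex combination of $x_0$ and a point of $S$, with
positive weight on $x_0$. Hence it strictly satisfies every inequality
$j\notin J(x_0)$. By compactness there is $\delta\in(0,\varepsilon/2)$ such that
the same holds for all points within distance $\delta$ of $Y$.

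\emph{The strategy.} The scheduler keeps a guide point $g$, initially $x_0$, and a
number $\theta$, initially $0$. Each round adds some $\tau>0$ to $\theta$ and adds
$\tau v$ to $g$, where $v\in V$. Since $V$ is convex, $g\in x_0+\theta V$. The play
stops when $\theta=1-\eta$, so $g\in Y$ throughout.

Rounds are grouped into phases. Suppose a phase begins in a state $x'\in S$ with
$J=J(x')\in\Jj$ and with guide point $g'$. Choose $\rho$ with
$0<\rho\le\delta/(p+1)$ and
\begin{equation}\label{eq:rho}
a_j\cdot x'+\rho\norm{a_j}<b_j\qquad\text{for all } j\in J(x_0)\setminus J.
\end{equation}
Choose $\tau\in(0,1]$ such that $2C\sqrt\tau\le\rho$ and the remaining amount
$1-\eta-\theta$ is an integer multiple of $\tau$. When the state is $x$, the
\emph{error} of the phase is $e=(x-x')-(g-g')$.

In each round the scheduler applies Lemma~\ref{lem:speed} to $J$ and $w=-e$, and
adds $\tau v$ to $g$. In case (a) it makes no move, and we set $r=0$. In case (b)
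it plays $(m,D\tau)$, and $r$ is the answer of the environment. If this answer is
not in $R_J(m)$, the phase ends.

\emph{The error.} A round changes $e$ by $\tau(Dr-v)$. Unless the answer ends the
phase, Lemma~\ref{lem:speed} gives $e\cdot(Dr-v)\le0$, so $\norm{e}^2$ grows by at
most $\tau^2C^2$. A phase has at most $1/\tau$ rounds, so these rounds keep
$\norm{e}\le C\sqrt\tau$. The last round adds at most $\tau C\le C\sqrt\tau$. Hence
$\norm{e}\le\rho$ throughout the phase.

\emph{Safety.} We show by induction that all states lie in $S$ and that $J$
shrinks strictly from one phase to the next. In particular the current phase is
among the first $p+1$. Consider the state $x$ after a round.
\begin{itemize}
\item The inequalities $j\in J$ hold because $m\in M_J$. They all remain tight
unless the answer ends the phase, and in that case at least one becomes strict.
\item For $j\in J(x_0)\setminus J$ we have $a_j\cdot v\le0$ for all $v\in V$,
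because $T\subseteq S$. So $a_j\cdot(g-g')\le0$, and
$a_j\cdot x\le a_j\cdot x'+a_j\cdot e<b_j$ by~\eqref{eq:rho}.
\item The vector $x-g$ is the sum of the current error and the final errors of the
earlier phases. So $\norm{x-g}\le\delta$, and the inequalities $j\notin J(x_0)$
hold strictly.
\end{itemize}
This proves the claim. As $S$ is convex, the run is safe.

\emph{Termination.} There are at most $p+1$ phases, each finite. At the end
$g=x_0+(1-\eta)v$ for some $v\in V$, so $x$ is within
$\delta+\eta C<\varepsilon$ of $x_0+v\in T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complexity}}

Membership in co-NP follows from Theorem~\ref{thm:char}. To refute reachability,
guess $J$ and a vertex $r_m$ of $R_J(m)$ for each $m\in M_J$. Linear programming
computes $M_J$, verifies that $J\in\Jj$, and finds a vector $w$ that is
nonpositive on each $r_m$ and positive on $V$.

The faster algorithm does not enumerate vertices. It uses two standard facts from
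topology~\cite[Theorem~3.44 and Corollary~4G.3]{Hat02}, with homology taken over
the field of two elements.
\begin{itemize}
\item \emph{Alexander duality.} If $Z\subseteq\Real^d$ is a finite union of
polytopes, then the dimension of $\widetilde H_{d-1}(\Real^d\setminus Z)$ is the
number of connected components of $Z$.
\item \emph{Nerve theorem.} A finite union of open convex sets is homotopy
equivalent to its nerve, the simplicial complex of all subfamilies that have a
common point.
\end{itemize}

\begin{lemma}\label{lem:algorithm}
Given $J\in\Jj$, one can decide in time $\min\{k^{O(n)},2^{O(k)}\}\cdot\poly(N)$
whether there is a barrier $(J,w)$.
\end{lemma}

\begin{proof}
If $R_J(m)$ is empty for some $m\in M_J$, the answer is no. Otherwise consider,
for $m\in M_J$ and for the listed target points $t$, the open convex sets
\[
U_m=\{w : w\cdot r>0 \text{ for all } r\in R_J(m)\},\qquad
U_t=\{w : w\cdot(t-x_0)<1\}.
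\]
Barriers can be scaled, so one exists exactly when these at most $k$ sets fail to
cover $\Real^n$. The uncovered set is the union, over all choices
$\sigma=(r_m)$ of vertices of the sets $R_J(m)$, of the polyhedra
\[
Z_\sigma=\{w : w\cdot r_m\le0 \text{ for all } m\in M_J,\ \
w\cdot(t-x_0)\ge1 \text{ for all listed } t\}.
\]
Each $Z_\sigma$ has at most $k$ constraints, all of polynomial size.

\emph{Reducing the dimension.} Let $d=\min\{n,k\}$. We construct a $d\times n$
matrix $P$ of polynomial size such that every nonempty $Z_\sigma$ contains a point
$P^{\mathsf T}\omega$ with $\omega\in\Real^d$. If $n\le k$, take the identity.
Otherwise put $P_{il}=\gamma^{il}$ for an integer $\gamma$ chosen below.

Fix $\sigma$. From its constraint vectors select a basis of their span, scale it
to be integral, and let it form the $s\le k$ columns of a matrix $A$. Put
$F_j(X)=\sum_l A_{lj}X^l$. The first $s$ rows of $PA$ form the matrix
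$(F_j(\gamma^i))_{i,j\le s}$. Its determinant is a nonzero polynomial in $\gamma$.
To see this, use column operations to give the $F_j$ degrees $d_1<\dots<d_s$. The
term of a permutation $\pi$ then has degree $\sum_i i\,d_{\pi(i)}$, and only the
identity maximizes this sum.

The coefficients of the determinant are integers of absolute value at most
$2^{\poly(N)}$, uniformly in $\sigma$. So a computable $\gamma=2^{\poly(N)}$ exceeds
its roots for all $\sigma$, and $PA$ has rank $s$. Therefore, for every $w$, the
system $A^{\mathsf T}P^{\mathsf T}\omega=A^{\mathsf T}w$ has a solution. If
$w\in Z_\sigma$, then $P^{\mathsf T}\omega\in Z_\sigma$ as required.

\emph{Detecting a hole.} There is a computable $\Lambda=2^{\poly(N)}$ such that
$\omega$ can always be taken in $[-\Lambda,\Lambda]^d$. Form a family of open
convex subsets of $\Real^d$ from the preimages of the $U_m$ and $U_t$ under
$P^{\mathsf T}$, together with the $2d$ half-spaces $\pm\omega(i)>\Lambda$. The set
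that this family leaves uncovered is a finite union of polytopes, and it is
nonempty exactly when a barrier $(J,w)$ exists. By the two facts above, this
happens exactly when $\widetilde H_{d-1}$ of the nerve is nonzero.

This homology group depends only on the subfamilies with at most $d+1$ members.
The family has at most $3k$ members, so there are at most
$\min\{(3k+1)^{n+1},8^k\}$ such subfamilies. Write $R_J(m)=\{r : Br\le c\}$. By
linear programming duality,
\[
w\in U_m\iff\exists y\ge0:\ B^{\mathsf T}y=-w \text{ and } c\cdot y<0 .
\]
So testing a subfamily for a common point means solving one linear system of
polynomial size. Gaussian elimination on the boundary matrices then gives the
homology within the stated time.
\end{proof}

If $x_0$ is interior, then $\Jj=\{\emptyset\}$ and one call of
Lemma~\ref{lem:algorithm} suffices. In general, every face containing $x_0$ is
obtained by making at most $n$ inequalities of $J(x_0)$ tight. Linear programming
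finds the inequalities that are tight on the whole face. So we can list $\Jj$,
which has at most $(p+1)^n$ members, and the total time is $N^{O(n)}$.

It remains to prove the lower bounds. They all come from one reduction.

\begin{lemma}\label{lem:csp}
Suppose we are given $p$ unknowns ranging over $\{1,\dots,q\}$ and $c$ forbidden
assignments, each to at most three unknowns. In polynomial time one can construct
a convex instance with $p+1$ variables, $2p+c$ modes, an interior start and a
single interior target, which has a barrier exactly when some assignment to all
unknowns avoids the forbidden ones.
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_p$ be the unit vectors, and take $S=[-2,2]^{p+1}$, $x_0=0$ and
$T=\{e_0\}$. For $1\le i\le p$ add precise modes with rates $e_0-e_i$ and
$e_i-qe_0$. For a forbidden assignment $(\alpha_i)_{i\in I}$ add a mode whose rates
are the convex hull of the vectors
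\[
e_i-(\alpha_i-1)e_0\quad\text{and}\quad(\alpha_i+1)e_0-e_i\qquad(i\in I).
\]
There are at most six of these, so inequalities for the hull can be computed in
polynomial time.

A barrier $(\emptyset,w)$ can be scaled so that $w(0)=1$. The barrier condition
then says that $1\le w(i)\le q$ for $1\le i\le p$, and that each forbidden
assignment has an $i\in I$ with $|w(i)-\alpha_i|\ge1$. Every solution yields such
a vector. Conversely, rounding such a vector down yields a solution.
\end{proof}

For 3-SAT take $q=2$ and one forbidden assignment per clause. This gives
co-NP-hardness and excludes time $2^{o(k)}\poly(N)$ under ETH. For cliques of size
$p$ let the unknowns range over the vertices of the graph, and forbid any two
unknowns to take equal or non-adjacent values. Since $n=p+1$, this gives
co-W[1]-hardness and excludes time $f(n)\,N^{o(n)}$ under ETH. This completes the
proof of Theorem~\ref{thm:complexity}.

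\section{Applications}\label{sec:apps}

Boundary starts and convex targets together allow us to impose a deadline. Say
that $T$ is robustly reachable \emph{by time $t^*$} if, for every $\varepsilon>0$,
the scheduler can win with moves of total duration at most $t^*$.

\begin{corollary}
In the convex case, $T$ is robustly reachable by time $t^*\ge0$ in $\Hh$ if and
only if this holds in every extreme instance. For rational $t^*$ the question is
in co-NP and decidable in time $N^{O(n)}$.
\end{corollary}

\begin{proof}
Add a variable with rate $1$ in every mode. Apply Theorems~\ref{thm:char}
and~\ref{thm:complexity} with start $(x_0,0)$, safety set $S\times[0,t^*]$ and
target $T\times[0,t^*]$. The extreme instances of the new system correspond to
those of $\Hh$.
\end{proof}

Thus the optimal worst-case time in $\Hh$ is the largest of the optimal times of
its extreme instances. The environment cannot delay the scheduler any further by
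adapting its rates.

\section{Generalized Safety Sets}\label{sec:obstacles}

We now prove Theorem~\ref{thm:obstacle}. We first give the upper bound. Then we
simulate a counter machine in a union of open convex cells, and finally we replace
this union by a cube with one corner removed.

\subsection{Membership in $\Pi^0_2$}

Let $S$ be open and fix a rational $\varepsilon>0$. Let $W_0$ be the set of points
of $S$ at distance less than $\varepsilon$ from the target. Obtain $W_{i+1}$ from
$W_i$ by adding every $x$ that has a move $(m,t)$ with
\[
x+[0,t]\,R(m)\subseteq S\qquad\text{and}\qquad x+t\,R(m)\subseteq W_i .
\]
The scheduler wins from every $W_i$. Since $R(m)$ is compact, each $W_i$ is open.

Let $W=\bigcup_iW_i$ and $x\in S\setminus W$. If some move from $x$ were safe and
ended in $W$ for all rates, then by compactness it would end in a single $W_i$,
and $x$ would lie in $W$. So the environment can answer each move by making the
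run unsafe or by staying outside $W$. Hence the target is $\varepsilon$-reachable
exactly when $x_0\in W_i$ for some $i$. For given $\varepsilon$ and $i$ this is a
first-order statement about the reals, and so it is decidable~\cite{Tar51}.
Quantifying over $\varepsilon=1,\frac12,\frac13,\dots$ gives a $\Pi^0_2$ definition.

\subsection{Simulating a Counter Machine}

\paragraph{The machine.}
A counter machine has locations $1,\dots,L$. Each instruction either increments a
counter, or branches on whether a counter is zero and decrements it if it is not.
We fix a deterministic machine with three counters that never halts and behaves
as follows. Started with $2^e$ in counter~2 and zero in the others, it uses
counters 2 and~3 to simulate the $e$-th Turing machine on the inputs $0,1,2,\dots$
in turn~\cite{Min67}. It increments counter~1 whenever one of these computations
halts, and does not otherwise touch it. The set of $e$ for which counter~1 is
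unbounded is $\Pi^0_2$-complete.

We code location $\ell$ with counter values $n_1,n_2,n_3$ by the vector
\[
\xi=(\ell/L,\ 2^{-n_1},\ 2^{-n_2},\ 2^{-n_3})\in(0,1]^4,
\]
whose coordinates are numbered $0$ to $3$. Let $\xi_0,\xi_1,\dots$ code the run on
input $e$. Counter~1 is unbounded exactly when $\inf_k\xi_k(1)=0$. A
\emph{transition} $\tau$ is an instruction together with the outcome of its test,
if it has one. It acts on codes by an affine map $f_\tau$, which works on each
coordinate separately with slope $\frac12$, $1$ or $2$.

\paragraph{Registers.}
A \emph{register} is a pair $Q=(Q^-,Q^+)$ of vectors in $\Real^4$. It \emph{holds}
$\xi$ if $Q^-\le\xi\le Q^+$. We write $[\xi,\delta]$ for the register with
$Q^\pm(j)=\xi(j)\pm\delta$ for all $j$. For a transition $\tau$ from location
$\ell$, let $P_\tau$ be the open polyhedron of all pairs of registers $(Q,Q')$ with
\begin{itemize}
\item $Q^-(0)>(\ell-1)/L$ and $Q^+(0)<(\ell+1)/L$;
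\item $Q^-(j)>\frac12$ if $\tau$ requires counter $j$ to be zero, and $Q^+(j)<1$
if $\tau$ requires it to be positive;
\item $Q'^-<f_\tau(Q^-)$ and $Q'^+>f_\tau(Q^+)$.
\end{itemize}
These polyhedra have two properties.
\begin{itemize}
\item[(P1)] If $Q$ holds $\xi_k$ and $(Q,Q')\in P_\tau$, then $Q'$ holds $\xi_{k+1}$.
\item[(P2)] If $0<\delta<\min\{\frac12,\frac1L\}$ and $\tau$ is the transition taken
at $\xi_k$, then $([\xi_k,\delta],[\xi_{k+1},3\delta])\in P_\tau$.
\end{itemize}
For (P1), the first two conditions force $\tau$ to be the transition taken at
$\xi_k$, and $f_\tau$ is monotone. Property (P2) holds because the slopes of
$f_\tau$ are at most $2$.

\paragraph{Variables and modes.}
The system has two registers $Q_0,Q_1$, indexed modulo $2$, four \emph{flags}
$c_0,\dots,c_3$, indexed modulo $4$, and two more variables $z$ and $u$. The
variables that store a register $Q$ are the entries of $-Q^-$ and $Q^+$. Thus a
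register that holds $\xi$ still holds it when its variables increase. \emph{Bank}
$i$, indexed modulo $2$, consists of the variables of $Q_i$ and the flags $c_i$
and $c_{i+2}$.

For each variable there is a precise mode that \emph{raises} it at rate $1$ and
leaves the others unchanged. There is one further mode, \emph{drain}. Its rates
form the segment from $r_0$ to $r_1$, where $r_i$ is $-1$ on the variables of bank
$i+1$ and $0$ on all others. So $r_i$ spares bank $i$.

\paragraph{The safety set.}
Let $B$ be the box in which every variable lies in $(-10,10)$. The safety set
$S_0$ is the union of the following open convex \emph{cells} of $B$, for all $i$
modulo $4$ and all transitions $\tau$:
\[
\begin{array}{ll}
\Room_i: & c_i>0,\quad c_{i+1}<0,\quad c_{i+2}<0,\quad z<0;\\[2pt]
\Gate_{i,\tau}: & c_i>0,\quad c_{i+2}<0,\quad c_{i+3}<0,\quad z<0,\quad
 (Q_i,Q_{i+1})\in P_\tau;\\[2pt]
\Exit_i: & c_i>0,\quad c_{i+1}<0,\quad c_{i+2}<0,\quad Q_i^+(1)<u;\\[2pt]
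\Roof: & z>0.
\end{array}
\]
In the starting state $Q_0=[\xi_0,0]$, the variables of $Q_1$ are $0$, and
\[
c_0=2,\qquad c_1=c_2=c_3=z=-1,\qquad u=0 .
\]
In the target state all bank variables equal $3$, $z=1$ and $u=0$. Only the
starting state depends on $e$.

The environment will protect the bank that holds the current configuration. To
pass from one room to the next, the scheduler must write the next configuration
into the other bank. The environment then protects that bank instead, and the old
one can be drained and reused. The flags stop the scheduler from going backwards.

\begin{proposition}\label{prop:env}
If $\theta=\inf_k\xi_k(1)>0$, then the target is not $\theta$-reachable.
\end{proposition}

\begin{proof}
The environment keeps an index $k$, initially $0$, and answers every drain move
with the rate that spares bank $k$. We claim that a safe run satisfies
\begin{equation}\label{eq:inv}
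Q_k \text{ holds } \xi_k,\qquad c_k\ge0,\qquad c_{k+1}<0,\qquad c_{k+2}<0
\end{equation}
up to and including the first moment at which $z=0$.

This is true at the start. Draining preserves it, and so does raising any variable
other than $c_{k+1}$ and $c_{k+2}$. Suppose one of these two flags is raised to $0$
while $z<0$. At that moment the state lies in a room, gate or exit with some index
$i$. Each of these needs $c_i>0$, so $i$ is $k$ or $k+3$ modulo $4$.

The cells $\Room_{k+3}$ and $\Exit_{k+3}$ need $c_k<0$. The cells $\Room_k$,
$\Exit_k$ and $\Gate_{k+3,\tau}$ need both $c_{k+1}<0$ and $c_{k+2}<0$. So the state
lies in some $\Gate_{k,\tau}$. There $c_{k+2}<0$ and $c_{k+3}<0$, so the flag that
reached $0$ is $c_{k+1}$. By (P1), the register $Q_{k+1}$ holds $\xi_{k+1}$. The
environment increments $k$. Now \eqref{eq:inv} holds again, and it persists for
the rest of the move. This proves the claim.

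A run that ends within distance $\theta\le1$ of the target must cross $z=0$. At the
first crossing the state lies in some $\Exit_i$, and \eqref{eq:inv} forces
$i\equiv k\pmod 4$. Hence $u>Q_k^+(1)\ge\xi_k(1)\ge\theta$. No mode lowers $u$, so
the run cannot end within distance $\theta$ of the target.
\end{proof}

\begin{proposition}\label{prop:sched}
If $\inf_k\xi_k(1)=0$, then the target is robustly reachable. Moreover, the
scheduler needs only moves $(m,t)$ from states $x$ for which $x+[0,t]\,R(m)$ lies
in a single cell, and it finishes in $\Roof$.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1$. Choose $K$ with $\xi_K(1)<\varepsilon/4$. Put
$\delta_k=3^k\delta_0$, with $\delta_0>0$ so small that
$\delta_K<\min\{\varepsilon/4,1/L\}$. Inside $\Room_0$ the scheduler raises $u$ to
$\varepsilon/2$ and widens $Q_0$ to $[\xi_0,\delta_0]$.

Whenever the state lies in an exit, the scheduler can finish. It raises $z$ to $1$
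inside that exit, and then raises all bank variables to $3$ inside $\Roof$. The
resulting state is at distance $\varepsilon/2$ from the target.

To reach an exit it plays in stages $k=0,1,\dots,K$. At the start of stage $k$,
\[
Q_k=[\xi_k,\delta_k],\qquad c_k=2,\qquad c_{k+1}=c_{k+2}=z=-1,
\]
and all bank variables lie in $[-1,2]$. If $k=K$, then $Q_k^+(1)<\varepsilon/2=u$,
so the state lies in $\Exit_k$.

If $k<K$, the scheduler plays drain for one time unit and then raises $c_k$ back
to $2$ if it has dropped. It does this eight times. Throughout, $c_k\ge1$ and no
variable falls below $-9$, so these moves stay in $\Room_k$. For some
$\alpha\in[0,8]$, the variables of bank $k$ other than $c_k$ have now dropped by
$\alpha$, and those of bank $k+1$ by $8-\alpha$.

If $\alpha\ge4$, then $Q_k^+(1)<0<u$, and the state lies in $\Exit_k$. Otherwise all
variables of bank $k+1$ are below $-2$. By raising variables inside $\Room_k$, the
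scheduler then arranges that
\[
Q_k=[\xi_k,\delta_k],\qquad Q_{k+1}=[\xi_{k+1},\delta_{k+1}],\qquad
c_{k+1}=c_{k+2}=c_{k+3}=-1 .
\]
By (P2) it can now raise $c_{k+1}$ to $2$ inside a cell $\Gate_{k,\tau}$. This
starts stage $k+1$.
\end{proof}

So robust reachability in $S_0$ is $\Pi^0_2$-hard. The system has $22$ variables.

\subsection{Reduction to One Obstacle}

Write each cell $C$ as $\{x\in B : g_{Cj}(x)>0\text{ for all } j\}$, where the
affine functions $g_{Cj}$ are scaled so that $|g_{Cj}|<1$ on $B$. We add a vector
$\bar x$ of variables, a variable $\lambda_C$ for each cell, and a variable $s_{Cj}$
for each inequality. All modes will preserve the equations
\begin{equation}\label{eq:lift}
\bar x=-x,\qquad s_{Cj}=g_{Cj}(x)-\lambda_C .
\end{equation}
Each old rate is extended so that it fixes all $\lambda_C$ and
preserves~\eqref{eq:lift}. This extension is linear, so precise modes stay precise
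and the rates of drain still form a segment. For each cell $C$ we add two precise
modes that change $\lambda_C$ at rate $\pm1$, change all $s_{Cj}$ at rate $\mp1$,
and fix the other variables.

The new workspace is the open box
\[
x(i),\ \bar x(i)\in(-10,30),\qquad s_{Cj}\in(0,6),\qquad\lambda_C\in(-2,2).
\]
The obstacle consists of the points at which every variable is at most the
midpoint of its range. A point of the workspace that satisfies~\eqref{eq:lift} has
$x\in B$, $\bar x\in B$ and $s_{Cj}<3$. So it avoids the obstacle exactly when
$\lambda_C>0$ for some $C$. In that case $g_{Cj}(x)=s_{Cj}+\lambda_C>0$ for all $j$,
and hence $x\in C$.

The \emph{lift} of a point $x\in C$ is the solution of~\eqref{eq:lift} in which
$\lambda_C=\frac12\min_jg_{Cj}(x)$ and every other $\lambda_{C'}$ is $-1$. It is a
safe point and depends continuously on $x$. We lift the starting state through
$\Room_0$ and the target through $\Roof$.

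Every safe run of the new system projects to an $S_0$-safe run of the old one. So
under the hypothesis of Proposition~\ref{prop:env} the environment still wins,
by playing the extensions of the same rates.

Conversely, the scheduler can copy the strategy of Proposition~\ref{prop:sched}.
Between moves it keeps one variable $\lambda_{C'}$ positive and the others at $-1$.
Suppose the next move stays in a compact subset $X$ of the cell $C$. The scheduler
first moves $\lambda_C$ to a positive value below $\min_j\min_{X}g_{Cj}$. If
$C'\ne C$, it then lowers $\lambda_{C'}$ to $-1$. Then it makes the move. At all
times some $\lambda$-variable is positive, all of them lie in $[-1,1)$, and all
$s$-variables lie in $(0,2)$. So the run is safe. At the end the scheduler adjusts
$\lambda_{\Roof}$ to reach the lift of its final state, which tends to the lifted
target as $\varepsilon\to0$.

Thus the lifted target is robustly reachable exactly when counter~1 is unbounded.
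Finally, rescale each coordinate affinely so that the workspace becomes $(0,1)^n$.
This does not affect robust reachability, and it turns the safety set into
$(0,1)^n\setminus[0,\frac12]^n$. The system and the target do not depend on $e$, and
the starting state is computable from $e$. This completes the proof of
Theorem~\ref{thm:obstacle}.

\medskip
Neither the obstacle nor the uncertain mode can be omitted. In a convex polytope
the problem is in co-NP by Theorem~\ref{thm:complexity}. If all modes are precise
and the obstacles are closed, then, as Krishna et al.~\cite{KKSTT17} show, a run
never needs to revisit a cell of a finite open convex cover of the safety set. The
reachable set is then effectively definable in linear arithmetic. So is its
closure, and robust reachability is decidable.

We have not determined the least dimension in which undecidability occurs. Our
construction uses $22$ variables with several obstacles, and a larger fixed number
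with one. In particular, we leave open the cases of obstacles in the plane and in
three-dimensional space.

\end{document}
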